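\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{mdl}{Model}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Xn}{X_\natural}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\fn}[1]{\|#1\|_{\mathrm F}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\title{Overparameterized Robust PCA: Global Convergence of the Subgradient Method from Random Initialization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery of a rectangular matrix of unknown low rank whose entries are partly missing and partly grossly corrupted. The algorithm is the plain subgradient method, applied to an overparameterized factorization of the $\ell_1$ loss and started from a small Gaussian point. For this problem, convergence to the ground truth from a random start was known only for rank one and no corruption. We prove that, with a small weight decay, the iterates converge to the ground truth exactly and at a polynomial rate. This holds for every corruption rate below $1/2$, with random locations and arbitrary values, when the rank, coherence and condition number are at most a small power of the dimension. With no regularization at all, the error becomes polynomially small in the dimension, and it stays small if the sum of the stepsizes lies in an explicit range. Both results rest on a global theorem that covers every separable convex Lipschitz loss and assumes nothing about the data. The proof uses a regularity condition, the restricted direction stability property, which is supplied by the random initialization and not by the measurements.
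\end{abstract}

\tableofcontents

\section{Introduction}
Robust principal component analysis (PCA) asks for a matrix $\Xn\in\RR^{d_1\times d_2}$ of low rank $r$, given the entries
\begin{equation}\label{eq:obs}
Y_{ij}=(\Xn)_{ij}+s_{ij},\qquad (i,j)\in\Omega,
\end{equation}
where some of the $s_{ij}$ are arbitrarily large \cite{candes}. A long-standing heuristic fits a product $LR^\top$ to $Y$ in the entrywise $\ell_1$ norm \cite{ke}. The subgradient method from a small initial point does this well in experiments, even when the factors are wider than $r$ \cite{gong}. Ding et al.\ \cite{ding} analyzed the method for Gaussian measurements of a positive semidefinite matrix. Among the problems they left open are random initialization with more parameters than observations, measurement models such as robust PCA, and rectangular matrices. The setting \eqref{eq:obs} raises three difficulties.
\begin{itemize}
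\item \textbf{The subgradient does not point at the truth.} The analyses in \cite{ding,ma} need the subgradient of the loss at $X$ to be nearly parallel to $X-\Xn$. In robust PCA it is the matrix $\sign(X-Y)$, which can be far from parallel to $X-\Xn$ even without corruption.
\item \textbf{Nonsmooth saddle points.} Known results on avoiding saddle points require an active manifold \cite{bianchi,ddj}. Their hypotheses fail already in rank one \cite{guan,cai}.
\item \textbf{Overfitting.} With wide factors, every global minimizer of the $\ell_1$ loss reproduces all the outliers. The true factorizations are strict saddle points as soon as the width exceeds $r$ \cite{gong}.
\end{itemize}

\paragraph{Our approach and contributions.}
Let $d=d_1+d_2$. Stack the two factors into $F=\binom{L}{R}\in\RR^{d\times 2d}$ and write $X(F)=LR^\top$. We run the subgradient method on
\begin{equation}\label{eq:obj}
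f(F)=g(X(F))+\frac\lambda2\fn F^2,\qquad g(X)=\frac1d\sum_{(i,j)\in\Omega}|X_{ij}-Y_{ij}|,
\end{equation}
with a weight decay $\lambda\ge0$. The initial point has i.i.d.\ Gaussian entries. The method uses no spectral step, projection, smoothing or injected noise.
\begin{itemize}
\item \textbf{Exact recovery from a random start.} With $\lambda$ slightly above $d^{-1/2}$, the products $X(F_t)$ converge to $\Xn$ (Theorem~\ref{thm:exact}). Every corruption rate below $1/2$ is allowed when the corrupted values are adversarial, and every rate below $1$ when their signs are random. The rank, coherence and condition number may grow like a small power of $d$. The parameters of the algorithm depend only on $d$ and on a bound for the scale of $\Xn$.
\item \textbf{Implicit regularization by diminishing stepsizes.} With $\lambda=0$, the mean entrywise error falls to a negative power of $d$. It remains there if the stepsizes have a finite sum in an explicit range (Theorem~\ref{thm:implicit}). Small stepsizes with an infinite sum fit every outlier (Proposition~\ref{prop:overfit}).
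\item \textbf{Global convergence under a regularity condition.} We introduce the restricted direction stability property (RDSP). Under it, the method competes with every matrix in a nuclear norm ball (Theorem~\ref{thm:global}). The RDSP holds with high probability for \emph{every} separable convex Lipschitz loss and \emph{all} data (Proposition~\ref{prop:rdsp}). The theorem therefore also covers hinge and quantile losses.
\end{itemize}

\paragraph{Related work.}
Robust PCA can be solved by convex programming \cite{candes} and by nonconvex methods that use spectral steps and thresholding \cite{netrapalli,yi}. These methods allow larger ranks than we do and have better running time bounds. Our aim is to explain why direct minimization of \eqref{eq:obj} works.

For Gaussian measurements, the subgradient method converges from a spectral initialization when the rank is overspecified \cite{ding}. Ma and Fattahi \cite{ma} removed the dependence on the width by shrinking the initialization, in line with earlier results for least squares \cite{li,stoger}. Both works assume a direction preserving property. You et al.\ \cite{you} studied a smooth overparameterized model of the outliers, for commuting measurements.

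For the entrywise $\ell_1$ loss, there are local results \cite{charis,gong} and landscape results in rank one \cite{fattahi,josz,guan}. Two recent papers are closest to ours. Cai, Lai and Li \cite{cai} prove that the subgradient method converges to some critical point in general. They identify the limit as a global minimizer for $\norm{xx^\top-uu^\top}_1$, the symmetric rank-one problem without outliers. Gong, Lai and Ma \cite{gong} describe the geometry at the true factorizations for any rank and a corruption rate $O(1/\log d)$. They leave open why the method approaches these points when they are saddles. To our knowledge, no earlier result shows that the subgradient method reaches the ground truth of robust PCA from a random start when $r>1$ or when outliers are present. See Table~\ref{tab}.

We borrow several tools: the Moreau envelope as a potential \cite{dd}, the ``improve or localize'' principle \cite{jin}, the conservation law of factorized gradient flows \cite{du}, and the Rademacher complexity of the nuclear norm ball \cite{srebro}. The RDSP is related to randomized smoothing \cite{duchi}. Here, however, the perturbation is drawn once, as the initial point, and the algorithm then acts on it.

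\begin{table}[t]
\centering\small
\begin{tabular}{l|c|c|c|c}
\toprule
 & \cite{ding,ma} & \cite{gong} & \cite{cai} & This paper\\
\midrule
Measurements & Gaussian & entries & entries & entries\\
True rank & $r\ge1$ & $r\ge1$ & $r=1$ & $r\ge1$\\
Outliers & yes & rate $O(1/\log d)$ & none & any rate $<1/2$\\
Initialization & spectral & --- & random & random\\
Guarantee & recovery & local geometry & recovery, no rate & recovery with a rate\\
\bottomrule
\end{tabular}
\caption{Results on the factorized $\ell_1$ loss. In the last column, recovery is exact with weight decay and has vanishing error without it.}\label{tab}
\end{table}

\section{Models, regularity, and identifiability}
We write $\norm\cdot$, $\fn\cdot$, $\norm\cdot_*$, $\norm\cdot_1$ and $\norm\cdot_\infty$ for the operator, Frobenius, nuclear, entrywise $\ell_1$ and entrywise maximum norms. The letters $C,c$ denote positive universal constants that may change from line to line. The dimension $d$ exceeds a universal constant.

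\subsection{Observation and corruption models}
Let $\Xn=U\Sigma V^\top$ be a compact singular value decomposition, with singular values $\sigma_1\ge\dots\ge\sigma_r>0$. We normalize so that $\norm{\Xn}_*\le1$. If only $\norm{\Xn}_*\le M$ is known, it suffices to multiply the variance of the initialization by $M$. The coherence $\mu\ge1$ is the smallest number such that every row of $U$ and of $V$ has squared norm at most $\mu r/d$.

We use entrywise versions of the arbitrary corruption (AC) and random corruption (RC) models of \cite{ding}. Each has a margin $\beta\in(0,1]$.

\begin{mdl}[AC]\label{m:ac}
Each position is independently labeled \emph{clean} (observed, with $s_{ij}=0$), \emph{corrupted} (observed, with $s_{ij}$ arbitrary) or \emph{missing}. At every position, $\PP(\text{clean})-\PP(\text{corrupted})\ge\beta$. The corrupted values may depend on $\Xn$ and on all the labels.
\end{mdl}

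\begin{mdl}[RC]\label{m:rc}
The pairs $(\mathbf 1_{(i,j)\in\Omega},s_{ij})$ are independent. Each position is observed with $s_{ij}=0$ with probability at least $\beta$. It is as likely to be observed with $s_{ij}>0$ as with $s_{ij}<0$.
\end{mdl}

The probabilities may vary with the position. With full observation and corruption rate $p$, the margin is $1-2p$ in Model~\ref{m:ac} and $1-p$ in Model~\ref{m:rc}. The threshold $p=1/2$ in Model~\ref{m:ac} cannot be improved, because at that rate the corrupted entries can imitate a second low-rank matrix. We summarize the difficulty of an instance by
\begin{equation}\label{eq:K}
K=\frac{\mu r}{\beta\sigma_r}\ \ge\ \max\Big\{\frac{\mu r}\beta,\ \frac1{\sigma_r}\Big\}.
\end{equation}
If $\norm{\Xn}_*=1$, then $K\le\mu r^2\kappa/\beta$, where $\kappa=\sigma_1/\sigma_r$.

\subsection{Restricted direction stability property (RDSP)}
Call a loss \emph{separable} if $g(X)=\frac1d\sum_{i,j}\ell_{ij}(X_{ij})$ with every $\ell_{ij}$ convex and $1$-Lipschitz. The loss in \eqref{eq:obj} is of this form. The subgradients of a separable loss satisfy $\norm D_\infty\le1/d$, and hence $\fn D\le1/2$.

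The restricted direction preserving property of \cite{ding} prescribes the direction of the subgradient. The following condition only limits how fast that direction can change.

\begin{defn}[RDSP]
A convex loss $g$ and a point $F_0$ satisfy the $(\rho,\theta,\zeta)$-RDSP if the following holds. For all $F,F'$ within Frobenius distance $\rho$ of $F_0$, all $D\in\partial g(X(F))$ and all $D'\in\partial g(X(F'))$,
\begin{equation}\label{eq:rdsp}
\fn{D-D'}^2\le\theta+\frac1\zeta\ip{D-D',X(F)-X(F')}.
\end{equation}
\end{defn}

With $\theta=0$, this is the cocoercivity inequality of a convex function whose gradient is $1/\zeta$-Lipschitz. A wide random initial point makes it hold approximately for nonsmooth losses.

\begin{prop}\label{prop:rdsp}
There is a universal constant $C_1$ with the following property. Fix a separable loss $g$ and $\tau,\delta\in(0,1]$, and let $1\le\rho^2\le\delta^3\tau\sqrt d$. Let $F_0\in\RR^{d\times2d}$ have i.i.d.\ $N(0,\tau d^{-3/2})$ entries. With probability at least $1-Cd^{-2}$, the $(\rho,C_1\delta,\delta\tau)$-RDSP holds and
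\begin{equation}\label{eq:init}
\frac{\tau}{16\sqrt d}\,I\preceq F_0F_0^\top\preceq\frac{9\tau}{\sqrt d}\,I .
\end{equation}
\end{prop}

The radius $\rho$ can be a power of $d$, whereas a balanced factorization of $\Xn$ has norm at most $\sqrt2$. So the RDSP is not a local property. It holds because $X(F_0)$ behaves like entrywise noise, which no matrix of moderate nuclear norm can cancel on many entries. The proof is in Appendix~\ref{app:rdsp}.

\subsection{Identifiability of the ground truth}
The next result shows that the loss grows away from $\Xn$, except in directions of large nuclear norm. Let $\cP_\perp E=(I-UU^\top)E(I-VV^\top)$.

\begin{prop}\label{prop:ident}
There is a universal constant $C_0\ge1$ such that, under Model~\ref{m:ac} or Model~\ref{m:rc}, the following holds with probability at least $1-2d^{-2}$. For all $E$,
\begin{equation}\label{eq:sharp1}
g(\Xn+E)-g(\Xn)\ge\frac\beta{2d}\norm E_1-\frac{C_0}{\sqrt d}\norm E_*.
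\end{equation}
If $\mu r\log d\le c\beta^2d$, then also, for all $E$,
\begin{equation}\label{eq:sharp2}
g(\Xn+E)-g(\Xn)\ge\frac\beta{2d}\norm E_1-\frac{C_0}{\sqrt d}\norm{\cP_\perp E}_*.
\end{equation}
\end{prop}

For $\cP_\perp E=0$, inequality \eqref{eq:sharp2} is of the kind proved in \cite{gong} at lower corruption rates. The proof is in Appendix~\ref{app:ident}.

\section{Main results and analysis}
We describe the algorithm, state the guarantees, and then outline the argument. The full proofs are in the appendices.

\subsection{The subgradient method and its parameters}
Write $X_t=X(F_t)$. At each step, take any $D_t\in\partial g(X_t)$ and set
\begin{equation}\label{eq:alg}
L_{t+1}=L_t-\eta_t(D_tR_t+\lambda L_t),\qquad R_{t+1}=R_t-\eta_t(D_t^\top L_t+\lambda R_t).
\end{equation}
For the loss in \eqref{eq:obj}, $D_t$ equals $\frac1d\sign(X_t-Y)$ on $\Omega$ and zero elsewhere. Ties may be broken arbitrarily.

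\paragraph{Initialization.}
The entries of $F_0$ are i.i.d.\ $N(0,\tau d^{-3/2})$, independent of the data. Throughout we assume
\begin{equation}\label{eq:tau}
C_2\,d^{-1/28}\sqrt{\log d}\le\tau\le1,
\end{equation}
where $C_2$ is a large universal constant. By \eqref{eq:init}, $\norm{X_0}\le9\tau/\sqrt d$, so the method starts near the origin in operator norm. Put
\[
w=\lceil\tau^{-1}\log d\rceil,\qquad T=w\lceil w^3/\tau^3\rceil\asymp\tau^{-7}\log^4d .
\]
Condition \eqref{eq:tau} is chosen so that
\begin{equation}\label{eq:T}
169\,T\le(\tau/w)^3\,\tau\sqrt d .
\end{equation}
In particular, $T/(\tau\sqrt d)$ is smaller than any universal constant we need.

\paragraph{Stepsizes.}
Let $h_t=\sum_{i<t}\eta_i$. We allow any positive stepsizes with
\begin{equation}\label{eq:steps}
\sum_t\eta_t^2\le d^{-2}\qquad\text{and}\qquad\sum_t\eta_t>T .
\end{equation}
For integers $0\le j\le T$, let $n_j$ be the first $t$ with $h_t\ge j$.

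\subsection{Theoretical guarantees}
The first theorem is deterministic and does not mention a ground truth.

\begin{thm}\label{thm:global}
Let $g$ be any convex function whose subgradients satisfy $\fn D\le1/2$, and let $g_\star=\min_{\norm X_*\le1}g(X)$. Let $0\le\lambda\le1/(\tau\sqrt d)$. Suppose that
\begin{itemize}[noitemsep]
\item[(i)] the initialization satisfies \eqref{eq:init};
\item[(ii)] the stepsizes satisfy \eqref{eq:steps};
\item[(iii)] the $(13\sqrt T,\ C_1\tau/w,\ \tau^2/w)$-RDSP holds.
\end{itemize}
Then
\[
\min_{t\le n_T}f(F_t)\le g_\star+C\tau(1+\lambda\sqrt d).
\]
\end{thm}

Apply Proposition~\ref{prop:rdsp} with $\delta=\tau/w$, which \eqref{eq:T} permits. It shows that (i) and (iii) hold with probability $1-Cd^{-2}$ for every separable loss. We now specialize to robust PCA.

\begin{thm}[Exact recovery]\label{thm:exact}
Assume Model~\ref{m:ac} or Model~\ref{m:rc}, and suppose that
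\begin{equation}\label{eq:exactcond}
\lambda\ge8C_0\sqrt{K/d}\qquad\text{and}\qquad\tau\lambda\sqrt d\le c/K^3 .
\end{equation}
With probability at least $1-Cd^{-2}$, the following holds for all stepsizes with $\sum_t\eta_t^2\le d^{-2}$ and $\sum_t\eta_t=\infty$. The iterates \eqref{eq:alg} satisfy $X_t\to\Xn$. For the choice $\eta_t=8d^2/(t+65d^6)$,
\[
\fn{X_t-\Xn}\le Cd^4/\sqrt t\qquad\text{for all }t\ge d^5 .
\]
\end{thm}

For large $d$, the single choice $\tau=d^{-1/30}$ and $\lambda=d^{-1/2+1/200}$ satisfies \eqref{eq:tau} and \eqref{eq:exactcond} for every instance with $K\le d^{1/110}$. Thus $r$, $\mu$, $\kappa$ and $\beta$ need not be known. We have not optimized the exponents.

The next result removes the weight decay. It assumes nothing about the rank, the coherence or the condition number.

\begin{thm}[Implicit regularization]\label{thm:implicit}
Assume Model~\ref{m:ac} or Model~\ref{m:rc}, and let $\lambda=0$. With probability at least $1-Cd^{-2}$, for all stepsizes satisfying \eqref{eq:steps},
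\[
\frac1d\norm{X_t-\Xn}_1\le\frac{C\tau}\beta\qquad\text{whenever }\ T\le h_t\le\tau\sqrt d .
\]
In particular, if $\sum_t\eta_t\le\tau\sqrt d$, the bound holds for all $t\ge n_T$.
\end{thm}

For comparison, $\frac1d\norm{\Xn}_1\ge\sigma_1/(\mu r)$. With $\tau=d^{-1/30}$, the relative error is therefore $O(d^{-1/30})$ when $\norm{\Xn}_*=1$ and $\mu$, $r$, $1/\beta$ are bounded. One admissible schedule is geometric decay with total sum $2T$ and $\eta_0=1/(2Td^2)$. It needs $n_T=O(T^2d^2)$ iterations and no early stopping.

The sum of the stepsizes cannot be left unbounded in Theorem~\ref{thm:implicit}.

\begin{prop}[Overfitting]\label{prop:overfit}
Let $\lambda=0$ and let $F_0$ have rank $d$. There is $q>0$, depending on $F_0$ and the data, such that $\liminf_tg(X_t)=0$ whenever $\sum_t\eta_t=\infty$ and $\sum_t\eta_t^2(1+h_t)\le q$. If some observed $s_{ij}$ is nonzero, then $X_t$ does not converge to $\Xn$.
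\end{prop}

Theorem~\ref{thm:implicit} and Proposition~\ref{prop:overfit} prove, for robust PCA, a version of the regularizing effect of diminishing stepsizes that was observed numerically in \cite{ding}.

\subsection{Outline of the analysis}
For a $d_1\times d_2$ matrix $D$, let
\[
G(D)=\begin{pmatrix}0&D\\D^\top&0\end{pmatrix},\qquad\nabla(F,D)=(G(D)+\lambda I)F .
\]
Write $G_t=G(D_t)$ and $\nabla_t=\nabla(F_t,D_t)$. Then \eqref{eq:alg} reads $F_{t+1}=F_t-\eta_t\nabla_t$, so that
\[
F_t=\Phi_tF_0,\qquad\Phi_0=I,\qquad\Phi_{t+1}=(I-\eta_tG_t-\eta_t\lambda I)\Phi_t .
\]

\paragraph{A three-stage analysis of the global phase.}
We do not follow the signal and error components of $F_t$. We show instead that $\norm{D_t}$ is small on average. By convexity, $D_t$ then acts as an approximate dual certificate.
\begin{itemize}[leftmargin=0.75in]
\item[Stage 1.] The objective can fall by only a constant before it passes $g_\star$. Hence the iterates move slowly on average and stay in the ball where the RDSP holds.
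\item[Stage 2.] By the RDSP, slow movement forces $D_t$ to be nearly constant over typical time windows of length $w$.
\item[Stage 3.] On such a window the iteration is close to a power method, so it expands some direction by about $\exp(w\norm{D_t})$. A conservation law prevents $\Phi_t$ from having very small singular values, and so the expansion cannot exceed $4d$. Hence $\norm{D_t}\lesssim\tau+\lambda$ on average.
\end{itemize}

\paragraph{From a small gap to exact recovery.}
Theorem~\ref{thm:global} brings the iterates into a sublevel set of $f$. This set is not a small neighborhood of the true factorizations, since it contains points at which whole rows and columns of $X(F)$ are wrong. We prove a Polyak--{\L}ojasiewicz inequality on the entire set by treating such rows and columns separately (Proposition~\ref{prop:pl}). Exact convergence follows.

\section{Discussion}
We have shown that the subgradient method solves overparameterized robust PCA from a random start, exactly with weight decay and with vanishing error without it. The following questions remain open.
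\begin{itemize}
\item \emph{Vanishing initialization.} Our proof uses the initial point to smooth the loss, so $\tau$ cannot be taken arbitrarily small at fixed $d$. We do not prove that the unregularized error tends to zero as $\tau\to0$, which the experiments in \cite{gong} suggest for random instances.
\item \emph{Narrow factors.} Stage 3 needs $F_0$ to have full row rank. Widths close to $r$, which matter most for computation, require a different argument.
\item \emph{Larger ranks and faster rates.} The condition on $K$ and the iteration bounds are polynomial, but the exponents are poor. They are far from those known for convex programming.
\item \emph{Symmetric factorizations.} Positive semidefinite targets are covered through the factorization $LR^\top$. For $FF^\top$ the conservation law is not available.
\end{itemize}

\appendix

\section{Analysis of the algorithm under the conditions of Theorem~\ref{thm:global}}
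In this appendix, $g$ is convex with subgradients of Frobenius norm at most $1/2$, and $0\le\lambda\le1/2$. A \emph{subgradient of $f$ at $F$} means a matrix $\nabla(F,D)$ with $D\in\partial g(X(F))$. For $G=G(D)$ we have
\[
\ip{G,HH^\top}=2\ip{D,X(H)},\qquad\norm G=\norm D\le\tfrac12,\qquad\fn G\le1,\qquad\fn{\nabla(F,D)}\le\fn F .
\]
The largest eigenvalue of $-G$ is $\norm D$. For every matrix $P$,
\begin{equation}\label{eq:expand}
\fn{F_{t+1}-P}^2=\fn{F_t-P}^2-2\eta_t\ip{\nabla_t,F_t-P}+\eta_t^2\fn{\nabla_t}^2 .
\end{equation}

\subsection{Approximate descent}
\begin{lem}\label{lem:weak}
Let $\nabla=\nabla(F,D)$ and $\nabla'=\nabla(P,D')$ be subgradients of $f$ at $F$ and $P$, and let $H=F-P$. Then
\begin{gather}
f(P)\ge f(F)-\ip{\nabla,H}-\tfrac14\fn H^2,\label{eq:weak}\\
0\le\ip{D-D',X(F)-X(P)}\le\ip{\nabla-\nabla',H}+\tfrac12\fn H^2.\label{eq:mono}
\end{gather}
\end{lem}
\begin{proof}
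Expanding the product gives $\ip{D,X(P)-X(F)}=-\ip{G(D)F,H}+\frac12\ip{G(D),HH^\top}$. The last term is at most $\frac14\fn H^2$ in absolute value. Convexity of $g$ and of $\fn\cdot^2$ gives \eqref{eq:weak}. Adding the same identity with $(F,D)$ and $(P,D')$ exchanged gives
\[
\ip{D-D',X(F)-X(P)}=\ip{\nabla-\nabla',H}-\lambda\fn H^2-\tfrac12\ip{G(D)+G(D'),HH^\top}.
\]
The left side is nonnegative because $\partial g$ is monotone.
\end{proof}

Following \cite{dd}, define the Moreau envelope
\[
\hat f(F)=\min_P\Big\{f(P)+\frac d2\fn{P-F}^2\Big\}.
\]
By \eqref{eq:weak}, the minimizer $\hat F$ exists and is unique. By the chain rule for a convex function composed with a smooth map \cite[Theorem 10.6]{rw}, $d(F-\hat F)$ is a subgradient of $f$ at $\hat F$. Let $u_t=d\fn{F_t-\hat F_t}$.

\begin{lem}\label{lem:descent}
For every $t$,
\begin{equation}\label{eq:descent}
\hat f(F_{t+1})\le\hat f(F_t)-\frac{\eta_t}2u_t^2+\frac d2\eta_t^2\fn{F_t}^2 .
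\end{equation}
If $\sum_i\eta_i^2\le d^{-2}$ and $\fn{F_i}^2\le B$ for all $i\le t$, then
\begin{equation}\label{eq:almost}
f(F_t)\le f(F_s)+2B/d\qquad\text{for all }s\le t .
\end{equation}
\end{lem}
\begin{proof}
Let $H=F_t-\hat F_t$. By \eqref{eq:mono}, $\ip{\nabla_t,H}\ge(d-\frac12)\fn H^2\ge\frac d2\fn H^2$. Use $P=\hat F_t$ in the definition of $\hat f(F_{t+1})$ and apply \eqref{eq:expand}. This gives \eqref{eq:descent}. Next, \eqref{eq:weak} implies
\[
f(F)\ge\hat f(F)\ge f(F)+\min_{x\ge0}\Big\{-\fn F\,x+\frac d4x^2\Big\}=f(F)-\frac{\fn F^2}d .
\]
Summing \eqref{eq:descent} from $s$ to $t-1$ now gives \eqref{eq:almost}.
\end{proof}

\subsection{A conservation law}
\begin{lem}\label{lem:conserve}
If $\lambda h_t\le1/4$ and $\sum_{i<t}\eta_i^2\norm{\Phi_i}^2\le1$, then $\Phi_t$ is invertible and $\norm{\Phi_t^{-1}}\le4\norm{\Phi_t}$.
\end{lem}
\begin{proof}
Let $J=\mathrm{diag}(I_{d_1},-I_{d_2})$. Since $G_iJ=-JG_i$,
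\[
\Phi_{i+1}^\top J\Phi_{i+1}=(1-\eta_i\lambda)^2\,\Phi_i^\top J\Phi_i-\eta_i^2\,\Phi_i^\top JG_i^2\Phi_i .
\]
Hence $\norm{\Phi_t^\top J\Phi_t-\gamma J}\le1/4$, where $\gamma=\prod_{i<t}(1-\eta_i\lambda)^2\ge1/2$. Every unit vector $x$ then satisfies $1/4\le\norm{\Phi_t^\top J\Phi_tx}\le\norm{\Phi_t}\norm{\Phi_tx}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}
We may assume that $f(F_t)>g_\star$ for all $t\le n_T$. By \eqref{eq:init}, $\fn{F_0}^2\le9\tau\sqrt d$ and $\fn{X_0}\le\norm{F_0}\fn{F_0}\le9\tau$. Since $g$ is $\frac12$-Lipschitz and $\lambda\tau\sqrt d\le1$, we get $f(F_0)\le g_\star+10$. Since $\eta_t\le1/d$, we have $j\le h_{n_j}\le j+1/d$. Set
\[
B=200\,\tau\sqrt d,\qquad m_i=f(F_{n_i})-f(F_{n_{i+1}})+3B/d\qquad(0\le i<T).
\]

\paragraph{Stage 1: the path is short.}
We show by induction on $j\le T$ that
\begin{equation}\label{eq:ball}
\fn{F_t-F_0}\le13\sqrt T\qquad\text{for all }t\le n_j .
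\end{equation}
The case $j=0$ is trivial. Suppose that \eqref{eq:ball} holds for some $j<T$. By \eqref{eq:T}, $\fn{F_t}^2\le16\tau\sqrt d$ for $t\le n_j$. Since $\fn{F_{t+1}}\le(1+\eta_t)\fn{F_t}$, it follows that $\fn{F_t}^2\le B$ for $t\le n_{j+1}$.

Fix $i\le j$ and put $P=F_{n_i}$. By \eqref{eq:almost}, $m_i\ge B/d$, and $f(P)-f(F_t)\le m_i$ for $n_i\le t\le n_{i+1}$. Thus \eqref{eq:expand} and \eqref{eq:weak} give, for $n_i\le t<n_{i+1}$,
\[
\fn{F_{t+1}-P}^2\le(1+\eta_t/2)\fn{F_t-P}^2+2\eta_tm_i+\eta_t^2B .
\]
These stepsizes sum to at most $2$. Therefore
\begin{equation}\label{eq:block}
\fn{F_t-F_{n_i}}^2\le e\,(4m_i+B/d^2)\le14m_i\qquad(n_i\le t\le n_{i+1}).
\end{equation}
The sum of the $m_i$ telescopes:
\begin{equation}\label{eq:summ}
\sum_{i\le j}m_i\le10+3TB/d\le11 .
\end{equation}
By the triangle and Cauchy--Schwarz inequalities, $\fn{F_t-F_0}\le\sqrt{154\,T}\le13\sqrt T$ for $t\le n_{j+1}$. This completes the induction. In particular, \eqref{eq:block} and \eqref{eq:summ} hold with $j=T-1$, and $\fn{F_t}^2\le B$ for all $t\le n_T$.

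\paragraph{Stage 2: the subgradients are nearly constant on windows.}
Split $[0,n_T)$ into the $T/w$ windows $I=[n_{lw},n_{(l+1)w})$, where $0\le l<T/w$. For such a window, define
\[
h_I=\sum_{t\in I}\eta_t,\qquad m_I=\sum_{i=lw}^{(l+1)w-1}m_i,\qquad
D_I=\frac1{h_I}\sum_{t\in I}\eta_tD_t,\qquad V_I=\sum_{t\in I}\eta_t\fn{D_t-D_I}^2 .
\]
Note that $w/2\le h_I\le2w$. By \eqref{eq:block}, $\fn{F_t-F_s}^2\le56\,wm_I$ for all $s,t\in I$. Summing \eqref{eq:expand} over $t\in I$ with $P=F_s$ gives
\[
\sum_{t\in I}\eta_t\ip{\nabla_t,F_t-F_s}\le28\,wm_I+\frac B{2d^2}\le Cwm_I\qquad(s\in I).
\]
By \eqref{eq:ball}, the RDSP applies to every pair of iterates, with $\theta=C_1\tau/w$ and $\zeta=\tau^2/w$. Combining it with \eqref{eq:mono} and the last two bounds, we obtain
\begin{align*}
V_I&=\frac1{2h_I}\sum_{s,t\in I}\eta_s\eta_t\fn{D_t-D_s}^2\\
&\le\frac{h_I\theta}2+\frac1{2h_I\zeta}\sum_{s,t\in I}\eta_s\eta_t\Big(2\ip{\nabla_t,F_t-F_s}+\tfrac12\fn{F_t-F_s}^2\Big)
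\le C\Big(w\theta+\frac{w^2m_I}\zeta\Big).
\end{align*}
Sum over the windows, and use \eqref{eq:summ} and $T\ge w^4/\tau^3$:
\begin{equation}\label{eq:sumV}
\sum_IV_I\le C\Big(\frac{T\tau}w+\frac{w^3}{\tau^2}\Big)\le\frac{CT\tau}w .
\end{equation}

\paragraph{Stage 3: the subgradients are small in operator norm.}
For $t\le n_T$, the bounds \eqref{eq:init}, \eqref{eq:ball} and \eqref{eq:T} give
\[
\norm{\Phi_t}^2\le\frac{16\sqrt d}\tau\norm{F_t}^2\le\frac{CT\sqrt d}\tau\le d,\qquad\lambda h_t\le\frac{T+1}{\tau\sqrt d}\le\frac14 .
\]
By Lemma~\ref{lem:conserve}, $\norm{\Phi_t\Phi_s^{-1}}\le4d$ for all $s,t\le n_T$. So the product of the matrices $I-\eta_tG_t-\eta_t\lambda I$ over any window has norm at most $4d$. Apply Lemma~\ref{lem:power} with $A_t=-G_t-\lambda I$ and $A=-G(D_I)-\lambda I$. It gives
\[
h_I(\norm{D_I}-\lambda)\le\log(4d)+C(1+wV_I).
\]
Also $\sum_{t\in I}\eta_t\norm{D_t}\le h_I\norm{D_I}+\sqrt{h_IV_I}$. Sum over the windows, and use \eqref{eq:sumV} and $w\ge\tau^{-1}\log d$:
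\begin{equation}\label{eq:sumD}
\sum_{t<n_T}\eta_t\norm{D_t}\le CT(\tau+\lambda).
\end{equation}

\paragraph{Conclusion.}
Let $X_\star$ attain $g_\star$. By convexity and $\norm{X_\star}_*\le1$,
\[
f(F_t)-g_\star\le\ip{D_t,X_t-X_\star}+\frac\lambda2\fn{F_t}^2\le\frac12\ip{\nabla_t,F_t-F_0}+\frac12\ip{\nabla_t,F_0}+\norm{D_t}.
\]
Summing \eqref{eq:expand} with $P=F_0$ gives $\sum_{t<n_T}\eta_t\ip{\nabla_t,F_t-F_0}\le B/(2d^2)$. For the second term,
\[
\ip{\nabla_t,F_0}\le\fn{F_t}\big(\fn{G_t}\norm{F_0}+\lambda\fn{F_0}\big)\le C\tau(1+\lambda\sqrt d).
\]
Together with \eqref{eq:sumD} and $\tau\sqrt d\ge1$, this shows that the $\eta_t$-weighted average of $f(F_t)-g_\star$ over $t<n_T$ is at most $C\tau(1+\lambda\sqrt d)$. \qed

\section{Proof of the RDSP (Proposition~\ref{prop:rdsp})}\label{app:rdsp}
The singular values of a standard Gaussian $d\times2d$ matrix lie within $\sqrt d+x$ of $\sqrt{2d}$ with probability at least $1-2e^{-x^2/2}$ \cite[Theorem II.13]{ds}. Taking $x=0.16\sqrt d$ proves \eqref{eq:init}.

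\paragraph{A scalar inequality.}
Let $\zeta=\delta\tau$ and $\epsilon=2\zeta/d$. For a convex $1$-Lipschitz function $\ell$, put
\[
\omega(z)=\frac{\ell(z+3\epsilon)-\ell(z+2\epsilon)}\epsilon-\frac{\ell(z-2\epsilon)-\ell(z-3\epsilon)}\epsilon
=\frac1\epsilon\int_{2\epsilon}^{3\epsilon}\big(\ell'(z+v)-\ell'(z-v)\big)\,dv .
\]
Then $0\le\omega\le2$, the function $\omega$ is $4/\epsilon$-Lipschitz, and $\int_\RR\omega\le10\epsilon$. For all reals $x,x',z$, all $p\in\partial\ell(x)$ and all $p'\in\partial\ell(x')$, we claim that
\begin{equation}\label{eq:scalar}
(p-p')^2\le2|p-p'|\le\frac2\epsilon(p-p')(x-x')+\frac{4(x-z)^2}{\epsilon^2}+2\omega(z).
\end{equation}
The three terms on the right are nonnegative. The first suffices if $|x-x'|\ge\epsilon$, and the second suffices if $|x-z|\ge\epsilon$. Otherwise $x$ and $x'$ both lie within $2\epsilon$ of $z$, and convexity gives $|p-p'|\le\omega(z)$.

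\paragraph{Reduction to a uniform bound.}
Let $H=F-F_0$ with $\fn H\le\rho$, and let $Z=X_0+X(H)$. Then $\norm{X(H)}_*\le\rho^2$. The difference $X(F)-Z$ consists of the two cross terms between $F_0$ and $H$, so $\fn{X(F)-Z}\le2\norm{F_0}\rho$. Let $\omega_{ij}$ be the function associated with $\ell_{ij}$. Apply \eqref{eq:scalar} to each entry with $z=Z_{ij}$, sum, and divide by $d^2$:
\[
\fn{D-D'}^2\le\frac1\zeta\ip{D-D',X(F)-X(F')}+\frac{4\norm{F_0}^2\rho^2}{\zeta^2}+2\Gamma,
\]
where
\[
\Gamma=\sup_{\norm N_*\le\rho^2}\frac1{d^2}\sum_{i,j}\omega_{ij}\big((X_0)_{ij}+N_{ij}\big).
\]
By \eqref{eq:init} and the bound on $\rho$, the middle term is at most $36\delta$. It remains to show that $\Gamma\le C\delta$ with high probability.

\paragraph{Bounding $\Gamma$.}
Condition on any $R_0$ with $R_0R_0^\top\succeq\frac\tau{16\sqrt d}I$. This event is implied by \eqref{eq:init}. The rows of $X_0=L_0R_0^\top$ are then independent Gaussian vectors with covariance at least $\frac{\tau^2}{16d^2}I$. So $X_0$ has the law of $W'+\frac\tau{4d}W$, where $W$ has i.i.d.\ standard Gaussian entries and is independent of $W'$. Condition also on $W'$. The entries of $X_0$ are now independent, with densities at most $2d/\tau$. Hence, for every fixed $z$,
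\[
\EE\,\omega_{ij}\big((X_0)_{ij}+z\big)\le20\epsilon d/\tau=40\delta .
\]
The functions $\phi_{ij}(z)=\frac\epsilon4\big[\omega_{ij}((X_0)_{ij}+z)-\omega_{ij}((X_0)_{ij})\big]$ are independent, $1$-Lipschitz and zero at the origin. We have
\[
\Gamma\le40\delta+\frac1{d^2}\Big|\sum_{i,j}\big[\omega_{ij}((X_0)_{ij})-\EE\,\omega_{ij}((X_0)_{ij})\big]\Big|
+\frac4{\epsilon d^2}\sup_{\norm N_*\le\rho^2}\Big|\sum_{i,j}(\phi_{ij}-\EE\phi_{ij})(N_{ij})\Big| .
\]
By Hoeffding's inequality, the second term is at most $d^{-1/2}\le\delta$ with probability at least $1-2e^{-2d}$. By Lemma~\ref{lem:emp}, the supremum is at most $C\rho^2\sqrt d$ with probability at least $1-d^{-2}$. The third term is then at most $C\rho^2/(\delta\tau\sqrt d)\le C\delta$. \qed

\section{Proof of identifiability (Proposition~\ref{prop:ident})}\label{app:ident}
Set $\phi_{ij}(z)=|z|$ at clean positions and $\phi_{ij}=0$ at missing positions. At corrupted positions, set $\phi_{ij}(z)=-|z|$ in Model~\ref{m:ac} and $\phi_{ij}(z)=-\sign(s_{ij})z$ in Model~\ref{m:rc}. In both models these functions are independent, $1$-Lipschitz and positively homogeneous. They satisfy
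\[
\EE\phi_{ij}(z)\ge\beta|z|\qquad\text{and}\qquad g(\Xn+E)-g(\Xn)\ge\frac1d\sum_{i,j}\phi_{ij}(E_{ij}).
\]
Let $\cP$ be the identity for \eqref{eq:sharp1}, and $\cP=\cP_\perp$ for \eqref{eq:sharp2}. Define
\[
\cK=\Big\{E:\ \frac\beta2\norm E_1+C_0\sqrt d\,\norm{\cP E}_*\le1\Big\}.
\]
By homogeneity, it suffices to show that $\sup_{E\in\cK}|\sum_{i,j}(\phi_{ij}-\EE\phi_{ij})(E_{ij})|\le1$.

Let $\Xi$ be a matrix of independent uniform signs. For $E\in\cK$,
\[
|\ip{\Xi,E}|\le|\ip{\Xi-\cP\Xi,E}|+|\ip{\Xi,\cP E}|\le\frac2\beta\norm{\Xi-\cP\Xi}_\infty+\frac{\norm\Xi}{C_0\sqrt d}.
\]
The first term vanishes when $\cP$ is the identity. When $\cP=\cP_\perp$, each entry of $\Xi-\cP\Xi$ is the inner product of $\Xi$ with a fixed matrix of squared Frobenius norm at most $2\mu r/d$. Let $q=2\log d$. By Khintchine's inequality and $(d^2)^{1/q}=e$, the $L^q$ norm of $\norm{\Xi-\cP\Xi}_\infty$ is at most $C\sqrt{\mu r\log d/d}$. Lemma~\ref{lem:emp} now gives the required bound, if $C_0$ is large and $c$ is small. \qed

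\section{Proofs for the unregularized method}
\begin{proof}[Proof of Theorem~\ref{thm:implicit}]
Work on the event that \eqref{eq:sharp1} and conditions (i) and (iii) of Theorem~\ref{thm:global} hold. Since $\lambda=0$, identity \eqref{eq:expand} with $P=0$ and convexity give
\begin{equation}\label{eq:normgrowth}
\fn{F_{t+1}}^2\le(1+\eta_t^2)\fn{F_t}^2+4\eta_t\big(g(0)-g(X_t)\big).
\end{equation}
We have $g(0)\le g(\Xn)+\frac12$ and $\norm{X_t-\Xn}_*\le1+\frac12\fn{F_t}^2$. So \eqref{eq:sharp1} yields
\[
\fn{F_{t+1}}^2\le\big(1+\eta_t^2+2C_0\eta_t/\sqrt d\big)\fn{F_t}^2+C\eta_t .
\]
Therefore $\fn{F_t}^2\le C\tau\sqrt d$ whenever $h_t\le\tau\sqrt d$.

Now let $T\le h_t\le\tau\sqrt d$, so that $t\ge n_T$. Theorem~\ref{thm:global} and \eqref{eq:almost} give $g(X_t)\le g_\star+C\tau\le g(\Xn)+C\tau$. By \eqref{eq:sharp1} again,
\[
\frac\beta{2d}\norm{X_t-\Xn}_1\le C\tau+\frac{C_0}{\sqrt d}\Big(1+\frac12\fn{F_t}^2\Big)\le C\tau .\qedhere
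\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:overfit}]
Take $q\le1$. By \eqref{eq:normgrowth} and $g\ge0$, both $\fn{F_t}^2$ and $\norm{\Phi_t}^2$ are at most $M(1+h_t)$, where $M$ depends only on $F_0$ and $g(0)$. If $q\le1/M$, Lemma~\ref{lem:conserve} shows that the least singular value of $F_t$ is at least a fixed multiple of $(1+h_t)^{-1/2}$. Write $d(F_t-\hat F_t)=G(\hat D_t)\hat F_t$. Then $F_t=(I+G(\hat D_t)/d)\hat F_t$, so the singular values of $F_t$ and $\hat F_t$ agree up to a factor of $2$.

Summing \eqref{eq:descent} gives $\sum_t\eta_tu_t^2<\infty$, whereas $\sum_t\eta_t/(1+h_t)=\infty$. Hence $(1+h_t)u_t^2\to0$ along a subsequence. Since $u_t=\fn{G(\hat D_t)\hat F_t}$, we get $\hat D_t\to0$ along this subsequence. Once $\norm{\hat D_t}_\infty<1/d$, every observed residual of $X(\hat F_t)$ is zero. Finally, $\fn{X_t-X(\hat F_t)}\le3\fn{F_t}u_t/d\to0$ along the subsequence.
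\end{proof}

\section{Proof of exact recovery (Theorem~\ref{thm:exact})}
Define
\[
\Delta(F)=f(F)-g(\Xn)-\lambda\norm{\Xn}_*,\qquad\Delta_0=2^{-14}K^{-3}.
\]

\subsection{A gradient inequality on a sublevel set}
\begin{prop}\label{prop:pl}
Suppose that \eqref{eq:sharp2} holds and that $8C_0\sqrt{K/d}\le\lambda\le\Delta_0$. Then $\Delta(F)\ge\frac\beta{4d}\norm{X(F)-\Xn}_1$ for every $F$. If $\Delta(F)\le\Delta_0$, then $\fn F^2\le\sqrt d$, and every subgradient $\nabla$ of $f$ at $F$ satisfies
\[
\Delta(F)\le d^2\fn\nabla^2 .
\]
\end{prop}

\begin{proof}
Write $X=X(F)$, $E=X-\Xn$, $\Delta=\Delta(F)$, and
\begin{gather*}
a=L^\top U,\qquad b=R^\top V,\qquad L_\perp=L-Ua^\top,\qquad R_\perp=R-Vb^\top,\\
e_1=\norm E_1/d,\qquad e_2=\lambda\big(\fn{L_\perp}^2+\fn{R_\perp}^2\big),\qquad m=\sqrt{\mu r/d}.
\end{gather*}

\emph{Step 1: the size of the gap.} We have $\cP_\perp E=L_\perp R_\perp^\top$, so $\norm{\cP_\perp E}_*\le e_2/(2\lambda)$. By \eqref{eq:sharp2},
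\begin{equation}\label{eq:loss}
\frac\beta2e_1-\frac{e_2}{16}\le g(X)-g(\Xn)\le e_1 .
\end{equation}
Since $a^\top b=\Sigma+U^\top EV$,
\[
\Delta=g(X)-g(\Xn)+\frac{e_2}2+\frac\lambda2\fn{a-b}^2+\lambda\tr(U^\top EV).
\]
Incoherence gives $\norm{U^\top EV}_*\le\mu re_1$. Also $\lambda\mu r\le\beta/4$, by \eqref{eq:K}. Hence
\begin{equation}\label{eq:gap}
\frac\beta4e_1\le\Delta\le2e_1+\frac{e_2}2+\frac\lambda2\fn{a-b}^2 .
\end{equation}
This proves the first claim.

From now on let $\Delta\le\Delta_0$. By \eqref{eq:loss} and $e_2\le\lambda\fn F^2$, we have $\Delta\ge\frac\lambda4\fn F^2-\lambda$. Since $d^{-1/2}\le\lambda\le\Delta_0$, it follows that
\begin{equation}\label{eq:apriori}
\lambda\fn F^2\le8\Delta_0,\qquad\fn F^2\le\sqrt d,\qquad e_1\le4K\Delta_0,\qquad d^{-1/4}\le2^{-7}/K .
\end{equation}
Let $\nabla_L=DR+\lambda L$ and $\nabla_R=D^\top L+\lambda R$ be the two blocks of $\nabla$, and let $\xi=\fn\nabla$. The inequality to be proved is trivial if $\xi\ge1/d$, so assume $\xi<1/d$.

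\emph{Step 2: light columns.} The goal of Steps 2 and 3 is to bound
\[
\ip{D,UU^\top E}=\sum_j\ip{(D^\top U)_j,(E^\top U)_j},
\]
where the subscript $j$ denotes a row. Note that $\norm{(E^\top U)_j}$ is at most $m$ times the $\ell_1$ norm of column $j$ of $E$. Multiplying $\nabla_R$ by $b$ gives
\[
D^\top U\Sigma=\nabla_Rb-D^\top EV-\lambda Vb^\top b-\lambda R_\perp b .
\]
The rows of the first three terms on the right have norms at most $\xi\fn F\le md^{-1/4}$, $me_1$ and $8\Delta_0m$, respectively. By \eqref{eq:apriori}, these sum to at most $m/(8K)$.

Call column $j$ \emph{heavy} if $\lambda\norm{(R_\perp b)_j}>m/(8K)$, and \emph{light} otherwise. For a light column,
\[
\norm{(D^\top U)_j}\le\frac m{4K\sigma_r}=\frac\beta{4md}.
\]
For every column, $\norm{(D^\top U)_j}\le d^{-1/2}$. Let $\Pi$ be the diagonal projection onto the heavy columns. Then
\begin{equation}\label{eq:light}
|\ip{D,UU^\top E}|\le\frac\beta4e_1+\frac{\sqrt{\mu r}}d\norm{E\Pi}_1 .
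\end{equation}

\emph{Step 3: heavy columns.} The number of heavy columns is at most
\[
\frac{64K^2}{m^2}\lambda^2\fn{R_\perp}^2\fn F^2\le\frac{512K^2\Delta_0}{m^2}e_2 .
\]
Each column of $\Xn$ has $\ell_1$ norm at most $m\sqrt d$. Hence
\[
|\ip{D,\Xn\Pi}|\le\frac1d\norm{\Xn\Pi}_1\le\frac{512K^2\Delta_0}{\sqrt{\mu r}}e_2 .
\]
Testing $\nabla_R$ against $\Pi R$ gives
\[
\ip{\nabla_R,\Pi R}=\ip{D,E\Pi}+\ip{D,\Xn\Pi}+\lambda\fn{\Pi R}^2 .
\]
Since $g$ is separable and convex, $\ip{D,E\Pi}\ge g(\Xn+E\Pi)-g(\Xn)$. Moreover, $\cP_\perp(E\Pi)=L_\perp(\Pi R)^\top(I-VV^\top)$ has nuclear norm at most $\fn{L_\perp}\fn{\Pi R}$. So \eqref{eq:sharp2} yields
\begin{align*}
\frac\beta{2d}\norm{E\Pi}_1
&\le\frac{512K^2\Delta_0}{\sqrt{\mu r}}e_2+\Big(\xi+\frac{C_0}{\sqrt d}\fn{L_\perp}\Big)\fn{\Pi R}-\lambda\fn{\Pi R}^2\\
&\le\frac{512K^2\Delta_0}{\sqrt{\mu r}}e_2+\frac{\xi^2}{2\lambda}+\frac{C_0^2}{2\lambda^2d}e_2 .
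\end{align*}
Multiply by $2\sqrt{\mu r}/\beta$, and use $\sqrt{\mu r}/\beta\le K$, the value of $\Delta_0$ and the lower bound on $\lambda$. The last term in \eqref{eq:light} is then at most $e_2/16+K\xi^2/\lambda+e_2/64$. Therefore
\begin{equation}\label{eq:cross}
|\ip{D,UU^\top E}|\le\frac\beta4e_1+\frac{e_2}8+\frac{K\xi^2}\lambda .
\end{equation}
Exchanging rows and columns gives the same bound for $|\ip{D,EVV^\top}|$.

\emph{Step 4: bounding $e_1$ and $e_2$.} We have the identities
\begin{align*}
\ip{\nabla_L,L_\perp}&=\ip{D,E}-\ip{D,UU^\top E}+\lambda\fn{L_\perp}^2,\\
\ip{\nabla_R,R_\perp}&=\ip{D,E}-\ip{D,EVV^\top}+\lambda\fn{R_\perp}^2 .
\end{align*}
The average of the left sides is at most $\frac12\xi\sqrt{e_2/\lambda}\le e_2/16+\xi^2/\lambda$. By convexity, $\ip{D,E}\ge g(X)-g(\Xn)$. Using \eqref{eq:loss} and \eqref{eq:cross}, we get $\frac\beta4e_1+\frac14e_2\le2K\xi^2/\lambda$. Thus
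\begin{equation}\label{eq:e12}
e_1+e_2\le8K^2\sqrt d\,\xi^2 .
\end{equation}

\emph{Step 5: bounding the imbalance.} We have
\[
\lambda(L^\top L-R^\top R)=L^\top\nabla_L-\nabla_R^\top R,\qquad L^\top L=aa^\top+L_\perp^\top L_\perp,\qquad R^\top R=bb^\top+R_\perp^\top R_\perp .
\]
Hence $\fn{aa^\top-bb^\top}\le(\xi\fn F+e_2)/\lambda$. Also $\fn{U^\top EV}\le\mu re_1\le4K\Delta_0\sigma_r\le\sigma_r/2$, by \eqref{eq:gap}. Lemma~\ref{lem:imbalance} gives
\[
\lambda\fn{a-b}^2\le\frac2{\sigma_r}\Big(\frac{\xi^2\fn F^2}\lambda+\frac{e_2^2}\lambda+\lambda(\mu re_1)^2\Big)\le2K\big(d\xi^2+\sqrt d\,e_2+e_1\big).
\]
Here we used $e_2/\lambda\le\fn F^2\le\sqrt d$, $\lambda\mu r\le1$ and $\mu re_1\le1$. Combining this with \eqref{eq:gap} and \eqref{eq:e12} gives $\Delta\le CK^3d\,\xi^2$. Since $K^3\le\sqrt d$ and $d$ is large, $\Delta\le d^2\xi^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}
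By \eqref{eq:tau} and \eqref{eq:exactcond} with $c$ small, we have $K^3\le1/\tau\le d^{1/28}$ and $\lambda\le\min\{\Delta_0,1/(\tau\sqrt d)\}$. Since $\mu r/\beta^2\le K^2$, the condition for \eqref{eq:sharp2} holds. So the hypotheses of Theorem~\ref{thm:global} and Proposition~\ref{prop:pl} hold with probability at least $1-Cd^{-2}$.

Define
\[
\hat\Delta_t=\hat f(F_t)-g(\Xn)-\lambda\norm{\Xn}_*=\Delta(\hat F_t)+\frac{u_t^2}{2d}.
\]
Since $g_\star\le g(\Xn)$ and $\lambda\sqrt d\ge1$, Theorem~\ref{thm:global} gives $t_0\le n_T$ with
\[
\hat\Delta_{t_0}\le C\tau\lambda\sqrt d\le\Delta_0/2 .
\]

Suppose that $\hat\Delta_t\le\Delta_0$. Apply Proposition~\ref{prop:pl} at $\hat F_t$ with the subgradient $d(F_t-\hat F_t)$. It gives $0\le\Delta(\hat F_t)\le d^2u_t^2$ and $\fn{\hat F_t}^2\le\sqrt d$. Hence
\[
\hat\Delta_t\le2d^2u_t^2,\qquad\fn{F_t-\hat F_t}^2\le2\hat\Delta_t/d,\qquad\fn{F_t}^2\le2\sqrt d .
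\]
By \eqref{eq:descent},
\begin{equation}\label{eq:rec}
\hat\Delta_{t+1}\le\Big(1-\frac{\eta_t}{4d^2}\Big)\hat\Delta_t+d^{3/2}\eta_t^2 .
\end{equation}
The additive terms sum to at most $d^{-1/2}\le\lambda/2\le\Delta_0/2$. By induction, $\hat\Delta_t\le\Delta_0$ and \eqref{eq:rec} hold for all $t\ge t_0$. Since $\sum_t\eta_t=\infty$ and $\sum_t\eta_t^2<\infty$, we conclude that $\hat\Delta_t\to0$.

For $t\ge t_0$, the first claim of Proposition~\ref{prop:pl} and $\sqrt{\Delta_0}\le\beta$ give
\[
\fn{X_t-\Xn}\le\norm{X(\hat F_t)-\Xn}_1+\big(\fn{F_t}+\fn{\hat F_t}\big)\fn{F_t-\hat F_t}\le Cd\sqrt{\hat\Delta_t}.
\]
So $X_t\to\Xn$.

Finally, let $\eta_t=8d^2/t'$ with $t'=t+65d^6$. Then $\sum_t\eta_t^2\le d^{-2}$ and $t_0\le n_T\le Cd^4T\le d^5$. The recursion \eqref{eq:rec} implies $\hat\Delta_{t+1}\le(1-2/t')\hat\Delta_t+64d^6/t'^2$. By induction from $t_0$, we get $\hat\Delta_t\le66d^6/t'$. This gives the stated rate. \qed

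\section{Auxiliary lemmas}
\begin{lem}[Perturbed power iteration]\label{lem:power}
Let $A,A_1,\dots,A_n$ be symmetric matrices of norm at most $1$, and let $0<\eta_t\le1/4$. Put $h=\sum_t\eta_t$, $Q=\sum_t\eta_t^2$ and $V=\sum_t\eta_t\norm{A_t-A}^2$. If $(1+h)Q\le1$, then
\[
h\,\lambda_{\max}(A)\le\log\norm{(I+\eta_nA_n)\cdots(I+\eta_1A_1)}+C(1+hV).
\]
\end{lem}
\begin{proof}
Let $x_1$ be a unit top eigenvector of $A$, and let $x_{t+1}$ be the normalization of $(I+\eta_tA_t)x_t$. Put $\delta_t=\norm{A_t-A}$ and $\psi(x)=\ip{x,Ax}/\norm x^2$. The Hessian of $\psi$ is bounded by a universal constant on $\{\norm x\ge1/2\}$. The gradient of $\psi$ at $x_t$ is $2y_t$, where $y_t=Ax_t-\psi(x_t)x_t$, and $\ip{y_t,Ax_t}=\norm{y_t}^2$. Hence
\[
\psi(x_{t+1})\ge\psi(x_t)+2\eta_t\big(\norm{y_t}^2-\delta_t\norm{y_t}\big)-C\eta_t^2\ge\psi(x_t)-\tfrac12\eta_t\delta_t^2-C\eta_t^2 .
\]
So $\psi(x_t)\ge\lambda_{\max}(A)-V/2-CQ$ for all $t$. Moreover,
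\[
\log\norm{(I+\eta_tA_t)x_t}\ge\log\big(1+\eta_t\ip{x_t,A_tx_t}\big)\ge\eta_t\big(\psi(x_t)-\delta_t\big)-\eta_t^2 .
\]
Sum over $t$ and use $\sum_t\eta_t\delta_t\le\sqrt{hV}\le1+hV$.
\end{proof}

\begin{lem}[Uniform deviation]\label{lem:emp}
Let $\phi_{ij}$, for $i\le d_1$ and $j\le d_2$, be independent random $1$-Lipschitz functions with $\phi_{ij}(0)=0$. Let $\cK$ be a compact set of matrices, $\Xi$ a matrix of independent uniform signs, and $q=2\log d$. With probability at least $1-d^{-2}$,
\[
\sup_{E\in\cK}\Big|\sum_{i,j}(\phi_{ij}-\EE\phi_{ij})(E_{ij})\Big|\le4e\,\Big\|\sup_{E\in\cK}|\ip{\Xi,E}|\Big\|_{L^q}.
\]
Moreover, the $L^q$ norm of $\norm\Xi$ is at most $C\sqrt d$.
\end{lem}
\begin{proof}
By symmetrization \cite[Lemma 6.3]{lt}, the $L^q$ norm of the left side is at most twice that of $\sup_{\cK}|\sum_{i,j}\Xi_{ij}\phi_{ij}(E_{ij})|$. The contraction principle \cite[Theorem 4.12]{lt}, applied conditionally on the $\phi_{ij}$, removes them at the cost of another factor of $2$. Markov's inequality at $e$ times the $L^q$ norm fails with probability at most $e^{-q}=d^{-2}$. The last claim follows from the tail bound $\PP(\norm\Xi>C(\sqrt d+x))\le2e^{-x^2}$ \cite[Theorem 4.4.5]{vershynin}.
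\end{proof}

The last lemma is a variant of \cite[Lemma 5.4]{tu}.

\begin{lem}\label{lem:imbalance}
Let $a,b$ be matrices of the same size with $a^\top b=\Sigma+N$, where $\Sigma$ is symmetric, $\Sigma\succeq\sigma I$ and $\fn N\le\sigma/2$. Then
\[
\sigma\fn{a-b}^2\le\fn{aa^\top-bb^\top}^2+2\fn N^2 .
\]
\end{lem}
\begin{proof}
Let $x=a+b$ and $y=a-b$. Then $aa^\top-bb^\top=\frac12(xy^\top+yx^\top)$, so
\[
\fn{aa^\top-bb^\top}^2=\tfrac12\fn{xy^\top}^2+\tfrac12\tr\big((x^\top y)^2\big).
\]
Since $x^\top x\succeq2(a^\top b+b^\top a)\succeq2\sigma I$, the first term is at least $\sigma\fn y^2$. The antisymmetric part of $x^\top y$ is $N^\top-N$. So the second term is at least $-\frac12\fn{N^\top-N}^2\ge-2\fn N^2$.
\end{proof}

\end{document}
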